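\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\F}{\mathbf F}
\newcommand{\Z}{\mathbf Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\bO}{\mathbf O}
\newcommand{\D}{\mathbf D}
\newcommand{\St}{\mathrm{St}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator*{\hocolim}{hocolim}

\title{Stable elements via characteristic subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

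\begin{document}
\maketitle

\section{Introduction}

The mod $p$ cohomology of a finite group $G$ is a limit over its $p$-subgroups, and a basic problem is to decide which of these are needed. Grodal \cite{Gr} showed that a subgroup $P$ enters only through maps from the Steinberg complex of its Weyl group to $H^n(P)$, and deduced that the principal $p$-radical subgroups suffice. In this paper we show that for $p\ge5$, in degrees below $2p-3$, the characteristic subgroups of one Sylow $p$-subgroup suffice, and that this range is best possible. We also show that no principal $p$-radical subgroup can be removed from a homology decomposition with bounded higher limits. Both results hold for all saturated fusion systems.

Let $\cF$ be a saturated fusion system on a finite $p$-group $S\neq1$. For a subsystem $\cE$ on $S$ write $H^n(\cE;A)\subseteq H^n(S;A)$ for the group of $\cE$-stable elements.

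\begin{theorem}\label{main}
Let $p\ge5$, and let $A$ be an abelian $p$-torsion group with trivial action. Then
$$H^n(\cF;A)=\bigcap_{W}H^n(N_\cF(W);A)\qquad\text{for all }n\le 2p-4,$$
where $W$ runs through the nontrivial characteristic subgroups of $S$. In particular, if $S$ is a Sylow $p$-subgroup of a finite group $G$, then in this range
$$H^n(G;A)=\bigcap_W H^n(N_G(W);A).$$
For every $p\ge 5$ the equality fails for some $G$ when $n=2p-3$ and $A=\F_p$.
\end{theorem}

There is no hypothesis on $S$ or $\cF$. Taking $A=\Z/p^\infty$ gives the same formula for $\Z_{(p)}$-cohomology in degrees $2,\dots,2p-3$, and so for the $p$-part of the Schur multiplier.

The theorem comes from a description of the fusion which the characteristic subgroups miss. Recall that a finite group $H$ has \emph{characteristic $p$} if $C_H(O_p(H))\le O_p(H)$.

\begin{definition}\label{block}
A \emph{block group} of $\cF$ is a finite group $H$ of characteristic $p$, with a Sylow $p$-subgroup $T\le S$ and a normal subgroup $N$, such that:
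\begin{enumerate}
\item $\cF_T(H)\subseteq\cF$, and $Q=O_p(H)$ is $\cF$-centric;
\item $Q<N$, and $N/Q$ is a product of pairwise commuting subgroups $N_i/Q\cong\SL_2(q_i)$, with each $q_i$ a power of $p$;
\item each $N_i$ has exactly one noncentral chief factor in $Q$, and this is a natural $\SL_2(q_i)$-module.
\end{enumerate}
\end{definition}

The word refers to Aschbacher blocks. The basic example is $\F_q^2\rtimes\SL_2(q)$.

\begin{theorem}\label{gen}
For $p\ge5$, the fusion system $\cF$ is generated by the subsystems $N_\cF(W)$, for $W\ne1$ characteristic in $S$, together with the fusion systems of its block groups. If $\cF$ has no block groups, then the formula of Theorem~\ref{main} holds in every degree.
\end{theorem}

A block group has only one natural module available for each factor $\SL_2(q_i)$. The first degree in which the cohomology of one natural module can contain the Steinberg module is $2p-3$, and this is the source of the bound.

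\medskip\noindent\emph{Homology decompositions.}
Now let $p$ be any prime, and let $B\cF$ be the $p$-completed classifying space of $\cF$. By a \emph{subgroup decomposition} of $B\cF$ we mean a diagram $B$ of spaces over $B\cF$, indexed by a finite category $\D$, with two properties. Each $B(d)\to B\cF$ is equivalent to $BQ_d\to BS\to B\cF$ for some $Q_d\le S$, and $\hocolim_\D B\to B\cF$ is a mod $p$ homology equivalence. The category $\D$ has \emph{bounded limits} if there is an $m$ such that $\lim^i$ vanishes for $i>m$ on all functors $\D^{\rm op}\to\Z_{(p)}\text{-mod}$.

\begin{theorem}\label{minimal}
In any subgroup decomposition of $B\cF$ over a category with bounded limits, every $\cF$-centric radical subgroup is $\cF$-conjugate to some $Q_d$.
\end{theorem}

Let $\mathcal D_p(G)$ be the collection of principal $p$-radical subgroups of $G$, that is, of $p$-centric subgroups $P$ with $O_p(N_G(P)/PC_G(P))=1$.

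\begin{corollary}\label{sharp}
Let $\cC$ be a collection of $p$-subgroups of a finite group $G$ whose orbit category has bounded limits, for instance one closed under passage to $p$-radical overgroups. The following are equivalent: $\cC$ is ample; $\cC$ is subgroup sharp; $\cC\supseteq\mathcal D_p(G)$.
\end{corollary}

The terms are those of \cite[\S9]{Gr}. Grodal observed that minimality of $\mathcal D_p(G)$ for \emph{all} functors on which centralizers act trivially amounts to a form of Quillen's conjecture \cite[\S3]{Gr}. That conjecture is now a theorem \cite{OA}. What Corollary~\ref{sharp} adds is that mod $p$ cohomology alone already needs the whole collection.

\medskip\noindent\emph{Related work and scope.}
Glauberman \cite{Gl} found a characteristic subgroup whose normalizer controls $H^1$ for $p\ge5$. Holt \cite{Ho} treated the Schur multiplier for $p\ge11$, and Miyamoto \cite{Mi82} treated degree $n$ for $p$ beyond a bound exponential in $n$. These results use one subgroup, whereas Theorem~\ref{main} uses a family and reaches the optimal linear range. Miyamoto's theorem on control by $N_G(S)$, reproved in \cite[\S10]{Gr}, has a linear range but needs a bound on the class of $S$.

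Theorem~\ref{gen} is a global form of the local $C(G,T)$ theorem of Aschbacher \cite{A81} and Bundy--Hebbinghaus--Stellmacher \cite{BHS}. For fusion systems of characteristic $2$-type compare \cite{A10}. The local theorem concerns generation of a \emph{group} by subgroups. That does not in general imply generation of its fusion system, and Section~\ref{local} closes this gap. The reduction in Section~\ref{global} follows the pattern of Alperin--Gorenstein \cite{AG} and Kessar--Linckelmann \cite{KL}, run relative to a hypercentral subgroup.

These results fall short of a full solution of the problem in the first paragraph. Theorems~\ref{main} and~\ref{gen} exclude $p=2,3$, give no bound on the number of subgroups $W$, and depend through \cite{MS} on the classification of finite simple groups. Theorem~\ref{minimal} is a short deduction from \cite{OA}, \cite{BLO} and \cite{Gr}, and we do not know whether the hypothesis of bounded limits can be dropped for sharp collections.

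\medskip\noindent\emph{Organization of the paper.}
Section~\ref{steinberg} computes the effect of a block group on cohomology. Section~\ref{local} treats groups of characteristic $p$. Section~\ref{global} reduces to that case and proves Theorems~\ref{main} and~\ref{gen}. Section~\ref{decomp} proves Theorem~\ref{minimal} and its corollary.

\medskip\noindent\emph{Notation and conventions.}
For fusion systems we follow \cite{AKO}. Subsystems are not assumed saturated. Cohomology has coefficients in $\F_p$ unless stated otherwise. In Sections~\ref{steinberg}--\ref{global} we assume $p\ge5$.

\section{Block groups and the Steinberg module}\label{steinberg}

Let $q=p^k$. The permutation module of $\SL_2(q)$ on the projective line over $\F_q$, with coefficients in $\F_p$, is $\F_p\oplus\St$. The Steinberg module $\St$ is simple and projective, and is free of rank one over a Sylow $p$-subgroup $U\cong(\Z/p)^k$.

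\begin{lemma}\label{nost}
Let $E$ be a finite group with a normal $p$-subgroup $Q$ and $E/Q\cong\SL_2(q)$. Suppose that $E$ has exactly one noncentral chief factor in $Q$, a natural module $V$. Then $\St$ is not a composition factor of $H^b(Q)$ for $b\le2p-4$.
\end{lemma}

\begin{proof}
An $E$-chief series of $Q$ is a central series of $Q$. Apply the Lyndon--Hochschild--Serre spectral sequence to its successive central extensions. Since $E$ acts trivially on all factors but $V$, every composition factor of $H^b(Q)$ occurs in $H^i(V)$ for some $i\le b$. Now
$$H^i(V)=\bigoplus_{a+2s=i}\Lambda^a(V^*)\otimes S^s(V^*),\qquad a\le 2k .$$
The module $V^*$ has Loewy length $2$ over $U$. Hence the summand indexed by $(a,s)$ has Loewy length at most $a+s+1$. The Loewy length of $\St$ over $U$ is $k(p-1)+1$. So if $\St$ occurs in this summand, then $a+s\ge k(p-1)$.

If $k\ge2$ this gives $i=2(a+s)-a\ge2k(p-2)>2p-4$. If $k=1$ and $a=1$, it gives $i\ge2p-3$. If $k=1$ and $a\in\{0,2\}$, then $\Lambda^a(V^*)$ is trivial, so the same argument gives $s\ge p-1$ and $i\ge2p-2$.
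\end{proof}

\begin{proposition}\label{blockcoh}
Let $H$ be a block group, with $T,N,Q$ as in Definition~\ref{block}, and put $M=N_H(T\cap N)$. For every abelian $p$-torsion group $A$, restriction $H^n(H;A)\to H^n(M;A)$ is an isomorphism for $n\le2p-4$.
\end{proposition}

\begin{proof}
As $T\le M$, restriction is split injective, naturally in $A$. Its cokernel is therefore half exact in $A$, and it commutes with filtered colimits. So we may take $A=\F_p$. Write $\F_p[H/M]=\F_p\oplus Y$. The cokernel is then $\Ext^n_{\F_pH}(Y,\F_p)$.

By the Frattini argument, $H/M$ is the set of Sylow $p$-subgroups of $N$. This is a product of projective lines, one for each $N_i$. Hence
$$Y|_N=\bigoplus_{I\ne\emptyset}Y_I,\qquad Y_I=\bigotimes_{i\in I}\St_i ,$$
where $\St_i$ is the Steinberg module of $N_i/Q$.

Let $b\le2p-4$ and $i\in I$. Over $N_i/Q$ the module $Y_I$ is a sum of copies of the simple projective module $\St_i$. Thus $\Ext^*_{N_i/Q}(Y_I,H^b(Q))=0$ by Lemma~\ref{nost}. The spectral sequences of $N_i/Q\trianglelefteq N/Q$ and $N/Q\trianglelefteq H/Q$ give in turn
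$$\Ext^*_{N/Q}(Y,H^b(Q))=0,\qquad \Ext^*_{H/Q}(Y,H^b(Q))=0 .$$
The spectral sequence of $Q\trianglelefteq H$ now shows that $\Ext^n_{\F_pH}(Y,\F_p)=0$ for $n\le2p-4$.
\end{proof}

\begin{example}\label{qd}
Let $G=V\rtimes\SL_2(p)$ with $V=\F_p^2$, and let $B\le\SL_2(p)$ be a Borel subgroup. The Sylow $p$-subgroup $S$ of $VB$ is extraspecial of order $p^3$ and exponent $p$. Its nontrivial characteristic subgroups are $Z(S)$ and $S$, and both have normalizer $VB$ in $G$.

The summand $V^*\otimes S^{p-2}(V^*)$ of $H^{2p-3}(V)$ maps onto $S^{p-1}(V^*)=\St$. So $\St$ is a direct summand of $H^{2p-3}(V)$. Choose $0\ne y\in\St^B$. Since $\St$ is projective, $y=\sum_{b\in B}by'$ for some $y'\in\St$. The transfer of $y'$ to $VB$ restricts on $V$ to $y$, which is not fixed by $\SL_2(p)$. Hence $H^{2p-3}(G)\ne H^{2p-3}(VB)$.
\end{example}

\section{Groups of characteristic $p$}\label{local}

We use two results from local group theory, stated in the weak forms we need. The first is part of the local $C(G,T)$ theorem.

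\begin{theorem}[\cite{BHS}]\label{bhs}
Let $p\ge5$, and let $G$ be a group of characteristic $p$ with Sylow $p$-subgroup $T\ne1$. Suppose that the normalizers of the nontrivial characteristic subgroups of $T$ do not generate $G$. Then $G$ has pairwise commuting subgroups $E_1,\dots,E_r$, with $r\ge1$, which are permuted by conjugation and have the following structure. The group $E_i/O_p(E_i)$ is $\SL_2(q_i)$ for a power $q_i$ of $p$, and $E_i$ has exactly one noncentral chief factor in $O_p(E_i)$, a natural module.
\end{theorem}

The second is part of the general FF-module theorem.

\begin{theorem}[{\cite[Theorems 1 and 2]{MS}}]\label{ff}
Let $p\ge5$, let $H$ be a finite group with $O_p(H)=1$, and let $V$ be a finite faithful $\F_pH$-module. Suppose that $|A|\,|C_V(A)|\ge|V|$ for some elementary abelian $p$-subgroup $A\ne1$. Then some component of $H$ is a quasisimple group of Lie type in characteristic $p$.
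\end{theorem}

The next two lemmas are standard ways of generating a fusion system by subgroups.

\begin{lemma}\label{frattini}
Let $T$ be a Sylow $p$-subgroup of $G$. If $N\trianglelefteq G$, $T\le K\le G$ and $G=KN$, then $\cF_T(G)$ is generated by $\cF_T(K)$ and $\cF_T(NT)$.
\end{lemma}

\begin{proof}
Suppose that $P$ and $P^g$ lie in $T$, and write $g=kn$ with $k\in K$, $n\in N$. Then $P^k\le K\cap NT=T(K\cap N)$. By Sylow's theorem, $P^{km}\le T$ for some $m\in K\cap N$. Now factor $g=(km)(m^{-1}n)$.
\end{proof}

\begin{lemma}\label{building}
Let $G=NT$, with $T$ a Sylow $p$-subgroup of $G$. Suppose that $G$ acts on a spherical building, that $N$ preserves types and is transitive on chambers, and that $T$ fixes a chamber $c$. For each $T$-orbit $J$ of types, let $G_J$ be the stabilizer of the $J$-residue of $c$. Then $\cF_T(G)$ is generated by the subsystems $\cF_T(G_J)$.
\end{lemma}

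\begin{proof}
Suppose that $P$ and $P^g$ lie in $T$, so that $P$ fixes $c$ and $gc$. Let $d\ne gc$ be a chamber fixed by $P$. Choose $J$ containing the first type in a minimal gallery from $d$ to $gc$. The $J$-residue of $d$ is $P$-invariant. So the projection of $gc$ onto this residue is fixed by $P$, and it is nearer to $gc$ than $d$ is.

This gives $P$-fixed chambers $c=c_0,\dots,c_m=gc$ in which consecutive terms share a $J$-residue, for varying $J$. By Sylow's theorem in the stabilizer of $c$, there are $g_j\in G$ with $g_jc=c_j$ and $P^{g_j}\le T$. We may take $g_0=1$ and $g_m=g$. Each $J$ is $G$-invariant, so each $g_j^{-1}g_{j+1}$ lies in some $G_J$. Conjugation by $g$ on $P$ is the composite of the conjugations by these elements.
\end{proof}

\begin{proposition}\label{localprop}
Let $G$ be a group of characteristic $p$ with Sylow $p$-subgroup $T$, and put $Q=O_p(G)$. Let $R<T$ be normal in $G$, with $G/C_G(R)$ a $p$-group. Then one of the following holds.
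\begin{enumerate}
\item Some nontrivial characteristic subgroup of $T/R$ is normal in $G/R$.
\item $G$ has a normal subgroup $N$ satisfying conditions \textup{(2)} and \textup{(3)} of Definition~\ref{block}.
\item $\cF_T(G)$ is generated by the subsystems $\cF_T(K)$ with $T\le K<G$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume that (1) and (3) fail, and use bars for images in $G/R$. A $p'$-element of $G$ which centralizes $\bar Q$ also centralizes $R$, hence $Q$, and so is trivial. Thus $\bar G$ has characteristic $p$. Since (3) fails, Lemma~\ref{frattini} gives:
\begin{equation}\label{star}
\text{if }N\trianglelefteq G,\ T\le K\le G\text{ and }G=KN,\text{ then }K=G\text{ or }NT=G.
\end{equation}
Taking $K=N_G(T\cap N)$, we see that every normal subgroup $N$ satisfies $T\cap N\trianglelefteq G$ or $NT=G$.

\smallskip
\emph{Step 1: a component of Lie type.}
Let $Z=\Omega_1(Z(\bar T))$, and let $V=\langle Z^{\bar G}\rangle\le\Omega_1(Z(\bar Q))$. Let $C$ be the centralizer of $V$ in $G$. Then $O_p(G/C)=1$ \cite[\S9.2]{KS}. The group $CT$ centralizes $Z$, so $CT\ne G$ because (1) fails. Hence $T\cap C\trianglelefteq G$.

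Let $J(\bar T)$ be the subgroup generated by the elementary abelian subgroups of $\bar T$ of largest order. If it lay in $\bar C$, it would equal $J(\bar T\cap\bar C)$ and be normal in $\bar G$. So some elementary abelian subgroup $A\le \bar T$ of largest order acts nontrivially on $V$. From $|A|\ge|C_A(V)V|$ we get $|A/C_A(V)|\,|C_V(A)|\ge|V|$. By Theorem~\ref{ff}, $G/C$ has a component of Lie type in characteristic $p$.

Let $N/C=L_1\cdots L_r$ be the product of the conjugates of this component. Then $T\cap N$ is not normal in $G$, so $G=NT$.

\smallskip
\emph{Step 2: the components have rank one.}
The group $G$ acts on the building of $N/C$, whose chambers are the Sylow $p$-subgroups of $N/C$. The subgroup $T$ fixes a chamber $c$. If $T$ had several orbits on the set of types, the subgroups $G_J$ of Lemma~\ref{building} would be proper and (3) would hold. So $T$ is transitive on types. A connected spherical Coxeter diagram has no automorphism of order $p\ge5$. Hence every $L_i$ has Lie rank one.

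\smallskip
\emph{Step 3: every proper overgroup of $T$ fixes $c$.}
Let $T\le K\le G$, and suppose that $K$ moves $c$. Since $K=(K\cap N)T$, some element of $K\cap N$ moves $c$. The image of $K\cap N$ in $N/C$ then contains two distinct Sylow $p$-subgroups of some $L_i$. These generate $L_i$, as $L_i$ has rank one. Since $T$ permutes the $L_i$ transitively, $G=KC$. As $CT\ne G$, \eqref{star} gives $K=G$.

\smallskip
\emph{Step 4: the blocks.}
By Step 3 and the failure of (1), the normalizers of the nontrivial characteristic subgroups of $\bar T$ all fix $c$. So they do not generate $\bar G$. Let $E_1,\dots,E_s\le\bar G$ be as in Theorem~\ref{bhs}. These subgroups are subnormal, so $E_i\cap\bar Q=O_p(E_i)$. The group $\bar Q$ permutes the $E_i$ and fixes their images in $\bar G/\bar Q$, which are distinct. So it normalizes each $E_i$, and $[\bar Q,E_i]\le O_p(E_i)$.

Let $N_i$ be the preimage of $E_i\bar Q$ in $G$. Then $N_i/Q\cong\SL_2(q_i)$, and $N_i$ has exactly one noncentral chief factor in $\bar Q$, a natural module. It has none in $R$, on which it acts as a $p$-group. The product of the $N_i$ is normal in $G$, so (2) holds.
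\end{proof}

\section{The reduction to characteristic $p$}\label{global}

We begin with two facts about a saturated fusion system $\cE$ on $T$. The first is due to Stancu (see \cite[\S3]{KL}). For $R\trianglelefteq\cE$, write $TC_\cE(R)$ for the saturated subsystem $N^K_\cE(R)$ with $K=\Aut_T(R)$.

\begin{lemma}\label{stancu}
If $R\trianglelefteq\cE$, then $\cE$ is generated by $TC_\cE(R)$ and $N_\cE(RC_T(R))$.
\end{lemma}

\begin{proof}
We use Alperin's fusion theorem and downward induction on the order of the source of a morphism. It suffices to treat $\varphi\in\Aut_\cE(Q)$, where $Q\ge R$ is fully normalized and centric. Put $D=N_T(Q)\cap C_T(R)$. The automorphisms in $\Aut_\cE(Q)$ which centralize $R$ form a normal subgroup. It lies in $TC_\cE(R)$ and has $\Aut_D(Q)$ as a Sylow $p$-subgroup. By the Frattini argument we may assume that $\varphi$ normalizes $\Aut_D(Q)$, and then $\varphi$ extends to $QD$.

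If $QD>Q$ we are done by induction. Otherwise $Q$ is self-normalizing in $QC_T(R)$, so $C_T(R)\le Q$. Then $\varphi$ normalizes $RC_T(R)=RC_Q(R)$.
\end{proof}

\begin{lemma}\label{centric}
Let $U$ be fully $K$-normalized in $\cE$, where $\mathrm{Inn}(U)\le K\le\Aut(U)$. Every $N^K_\cE(U)$-centric subgroup $Q\ge U$ is $\cE$-centric.
\end{lemma}

\begin{proof}
Let $\varphi\colon Q\to T$ be in $\cE$. By \cite[I.5.2]{AKO} there is a morphism $\chi\colon\varphi(Q)C_T(\varphi(Q))\to N^K_T(U)$ in $\cE$ with $\chi\varphi|_U\in K$. Then $\chi\varphi$ lies in $N^K_\cE(U)$. So $\chi(C_T(\varphi(Q)))\le\chi\varphi(Q)$, and hence $C_T(\varphi(Q))\le\varphi(Q)$.
\end{proof}

Call a saturated subsystem $\cE\subseteq\cF$ \emph{admissible} if every $\cE$-centric subgroup containing $O_p(\cE)$ is $\cF$-centric. By Lemma~\ref{centric}, admissibility passes from $\cE$ to the subsystems $N^K_\cE(U)$ considered there, provided that $U\ge O_p(\cE)$.

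Call a subsystem $\cF_0\subseteq\cF$ on $S$ \emph{block closed} if, for every block group $(H,T,N)$ of $\cF$,
$$\cF_T(N_H(T\cap N))\subseteq\cF_0\quad\Longrightarrow\quad\cF_T(H)\subseteq\cF_0 .$$

\begin{proposition}\label{induction}
Let $\cF_0$ be block closed, and let $\cE$ be an admissible subsystem on $T\le S$. Let $R<T$ be normal in $\cE$, with $\Aut_\cE(R)$ a $p$-group. Suppose that $N_\cE(W)\subseteq\cF_0$ whenever $W/R$ is a nontrivial characteristic subgroup of $T/R$. Then $\cE\subseteq\cF_0$.
\end{proposition}

\begin{proof}
We induct on the number of morphisms of $\cE$ and, for fixed $\cE$, on $|T:R|$. We may assume that none of the subgroups $W$ in the hypothesis is normal in $\cE$. The hypothesis is inherited by subsystems on $T$. So by induction:
\begin{equation}\label{proper}
\text{every admissible $\cE'\subsetneq\cE$ on $T$ with $R\trianglelefteq\cE'$ lies in $\cF_0$.}
\end{equation}
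Put $R_1=O_p(\cE)$, so that $R\le R_1$.

\smallskip
\emph{Case 1: $R_1$ is $\cE$-centric.}
By the model theorem \cite[I.4.9]{AKO}, $\cE=\cF_T(G)$ for a group $G$ of characteristic $p$ with $O_p(G)=R_1$. Moreover $R\trianglelefteq G$, and $G/C_G(R)=\Aut_\cE(R)$ is a $p$-group.

Let $T\le K<G$. Since $C_G(R_1)\le R_1$, the group $K$ induces fewer automorphisms of $R_1$ than $G$ does. So $\cF_T(K)$ is a proper subsystem of $\cE$. It is admissible because $R_1$ is $\cF$-centric. By \eqref{proper} it lies in $\cF_0$.

Now apply Proposition~\ref{localprop}. Alternative (1) has been excluded, and under (3) we are done. Under (2), $G$ is a block group of $\cF$ and $N_G(T\cap N)$ is a proper overgroup of $T$. Then $\cE\subseteq\cF_0$ because $\cF_0$ is block closed.

\smallskip
\emph{Case 2: $R_1$ is not $\cE$-centric, and $R_1>R$.}
Here $R_1C_T(R_1)>R_1$, so $N_\cE(R_1C_T(R_1))$ is proper in $\cE$. If $TC_\cE(R_1)$ is also proper, we are done by \eqref{proper} and Lemma~\ref{stancu}. Otherwise $\Aut_\cE(R_1)=\Aut_T(R_1)$ is a $p$-group.

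Let $W/R_1$ be a nontrivial characteristic subgroup of $T/R_1$. Then $N_\cE(W)$ is a proper admissible subsystem on $T$, so it lies in $\cF_0$ by \eqref{proper}. Thus the pair $(\cE,R_1)$ satisfies the hypotheses of the proposition. Since $1<|T:R_1|<|T:R|$, induction applies.

\smallskip
\emph{Case 3: $R_1=R$ is not $\cE$-centric.}
We claim that $N_\cE(U)\subseteq\cF_0$ for every fully normalized $U$ with $R<U\le T$. The group $T$ and all essential subgroups are of this form, so the claim finishes the proof by Alperin's fusion theorem.

We prove the claim by downward induction on the order of $T'=N_T(U)$. The subsystem $\cE'=N_\cE(U)$ is admissible, has $R$ as a normal subgroup, and is proper because $U>O_p(\cE)$. By the main induction it suffices to show that $N_{\cE'}(W)\subseteq\cF_0$ whenever $W/R$ is a nontrivial characteristic subgroup of $T'/R$. If $T'=T$, this follows from the hypothesis.

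Otherwise $N_T(W)\ge N_T(T')>T'$. Choose $\alpha\colon N_T(W)\to T$ in $\cE$ with $\alpha(W)$ fully normalized. Then $\alpha(W)>R$ and $|N_T(\alpha(W))|>|T'|$, so $N_\cE(\alpha(W))\subseteq\cF_0$. By Alperin's theorem, $\alpha$ is a composite of restrictions of automorphisms of $T$ and of essential subgroups of order greater than $|T'|$. The claim is already known for these subgroups, so $\alpha$ lies in $\cF_0$. Since $\alpha$ conjugates $N_{\cE'}(W)$ into $N_\cE(\alpha(W))$, we conclude that $N_{\cE'}(W)\subseteq\cF_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gen}]
The subsystem generated by the $N_\cF(W)$ and the fusion systems of the block groups is block closed. It equals $\cF$ by Proposition~\ref{induction}, applied with $\cE=\cF$ and $R=1$. The last statement follows because a class which is stable under a generating set of morphisms is stable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
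Let $n\le2p-4$, and let $x\in H^n(S;A)$ be $N_\cF(W)$-stable for every nontrivial characteristic subgroup $W$. The morphisms $\varphi\colon P\to P'$ of $\cF$ with $\varphi^*(\res^S_{P'}x)=\res^S_Px$ form a subsystem $\cF_0$ on $S$.

Let $(H,T,N)$ be a block group, put $M=N_H(T\cap N)$, and suppose that $\cF_T(M)\subseteq\cF_0$. By the Cartan--Eilenberg theorem, $\res^S_Tx$ extends to $M$. By Proposition~\ref{blockcoh} it extends to $H$, so $\cF_T(H)\subseteq\cF_0$. Thus $\cF_0$ is block closed, and Proposition~\ref{induction} gives $\cF_0=\cF$. The reverse inclusion is clear.

For a finite group $G$ we have $N_{\cF_S(G)}(W)=\cF_S(N_G(W))$, which gives the second formula. Example~\ref{qd} shows that it fails in degree $2p-3$.
\end{proof}

\section{The subgroups which cannot be omitted}\label{decomp}

In this section $p$ is any prime. We use Quillen's conjecture in the following form, proved in \cite{OA}: if $\Gamma$ is finite and $O_p(\Gamma)=1$, then the poset $\mathcal S_p(\Gamma)$ of nontrivial $p$-subgroups has nonzero reduced rational homology. The empty poset has reduced homology in degree $-1$. (The result is stated there for elementary abelian subgroups, whose poset is homotopy equivalent to $\mathcal S_p(\Gamma)$.)

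We also use the following facts from \cite[4.2 and 4.4]{BLO}. Let $P$ be a finite $p$-group.
\begin{enumerate}
\item If $\D$ is a finite category with bounded limits and $B$ is a $\D$-diagram of classifying spaces of finite $p$-groups, then
$$\bigl(\hocolim_\D\map(BP,B)\bigr)^\wedge_p\simeq\map\bigl(BP,(\hocolim_\D B)^\wedge_p\bigr).$$
\item Homotopy classes of maps $BP\to B\cF$ correspond to $\cF$-conjugacy classes of homomorphisms $P\to S$. If $P\le S$ is $\cF$-centric, with inclusion $\iota$, then the natural map $BZ(P)\to\map(BP,B\cF)_\iota$ is an equivalence.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{minimal}]
Let $\bO$ be the orbit category of $\cF$, and $\bO^c$ its full subcategory of centric subgroups. Fix a centric subgroup $P$. Let $M_d$ be the union of those components of $\map(BP,B(d))$ which map to $\map(BP,B\cF)_\iota$. By (2), $\pi_0M_d=\Mor_\bO(P,Q_d)$. The component of $\varphi$ is $BC_{Q_d}(\varphi(P))=BZ(\varphi(P))$. So, again by (2), the natural map
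$$M_d\longrightarrow\Mor_\bO(P,Q_d)\times\map(BP,B\cF)_\iota$$
is an equivalence. Put $X(P)=\hocolim_{d\in\D}\Mor_\bO(P,Q_d)$. By (1), the projection $X(P)\times BZ(P)\to BZ(P)$ is a mod $p$ equivalence. Hence $X(P)$ is $\F_p$-acyclic.

The space $X(P)$ is functorial in $P\in\bO^c$. Its chain complex is a sum, in each degree, of the functors $\F_p[\Mor_\bO(-,Q_d)]$. Such a functor is representable on $\bO^c$ if $Q_d$ is centric, and is zero otherwise. We have therefore obtained a projective resolution of the constant functor $\F_p$ on $\bO^c$.

Now let $P$ be centric and radical, and put $\Gamma=\Out_\cF(P)$, so that $O_p(\Gamma)=1$. Let $\Phi$ be the functor concentrated on the conjugates of $P$ with $\Phi(P)=\F_p\Gamma$. By \cite[3.2]{BLO} and \cite[Theorem 1.1]{Gr},
$$\lim_{\bO^c}{}^i\,\Phi\cong\Lambda^i(\Gamma;\F_p\Gamma)\cong\widetilde H^{i-1}(|\mathcal S_p(\Gamma)|;\F_p).$$
The right side is nonzero for some $i$, because the finite complex $|\mathcal S_p(\Gamma)|$ is not rationally acyclic. On the other hand, our resolution computes the left side by a complex whose terms are products of groups $\Phi(Q_d)$. So $\Phi(Q_d)\ne0$ for some $d$, and this $Q_d$ is conjugate to $P$.
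\end{proof}

\begin{proof}[Proof of Corollary~\ref{sharp}]
Any collection of $p$-subgroups containing $\mathcal D_p(G)$ is subgroup sharp, by \cite[Theorems 1.2 and 1.5]{Gr}, and sharp collections are ample. If $\cC$ is ample, the spaces $EG\times_GG/P$ with $P\in\cC$ form a subgroup decomposition of $BG^\wedge_p$. The centric radical subgroups of $\cF_S(G)$ are the members of $\mathcal D_p(G)$ contained in $S$. So Theorem~\ref{minimal} gives $\cC\supseteq\mathcal D_p(G)$. Finally, a collection closed under passage to $p$-radical overgroups has bounded limits by \cite[Theorem 1.1]{Gr}.
\end{proof}

\end{document}
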